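# Extending multiply twisted pluricanonical forms without a limit metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the extension theorem of Chi, Wang and Wang for multiply twisted pluricanonical forms. Earlier proofs of such theorems remove an auxiliary ample bundle by constructing a limit of singular metrics. We instead divide by one section of that bundle and apply Montel's theorem. The only $L^2$ estimate we quote is Hörmander's; the required theorem of Ohsawa–Takegoshi type is proved in full.

## 1. Introduction

Line bundles are written additively. A singular metric is *semipositive* if its local weights are plurisubharmonic (psh). It is *almost semipositive* if each local weight is the sum of a psh function and a smooth function. For a smooth divisor $D\subset X$ with canonical section $s_D$, we identify $K_D$ with $(K_X+D)|_D$ by $f\mapsto f\wedge ds_D$.

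**Theorem 1** ([CWW, Theorem 1.1]). *Let $X$ be a projective manifold and $D\subset X$ a smooth divisor. Let $h_D$ be an almost semipositive metric on $\mathcal O(D)$ with $|s_D|_{h_D}$ essentially bounded. Let $(L_1,h_1),\dots,(L_m,h_m)$ be semipositive line bundles with $h_j|_D\not\equiv+\infty$. Suppose that, for some $\mu>0$,*
$$\mu\, i\Theta_{h_j}\ge i\Theta_{h_D}\qquad(1\le j\le m).$$
*Put $\mathcal I_j=\mathcal I(h_j|_D)$ and $B=m(K_X+D)+L_1+\dots+L_m$. Then every*
$$\sigma\in H^0(D,\,B|_D\otimes\mathcal I_1\cdots\mathcal I_m)$$
*extends to a section of $B$ on $X$.*

### Previous results

Siu [S] proved the invariance of plurigenera for projective families using the Ohsawa–Takegoshi theorem [OT]. Păun [P] reduced the argument to a single induction. Claudon [Cl], Demailly (see [Cl, Theorem 3.3]) and S.-S. Wang (see [CWW, Theorem 1.4]) allowed increasingly general twists in families. Varolin [V] treated divisors with nontrivial normal bundle under a curvature condition of the above type, with one nontrivial multiplier ideal.

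The only proof of Theorem 1 at full strength that I know is the one in [CWW], which follows Păun's method. The recent theorems for Kähler families [LPWZ, LW] concern fibres of a submersion and use the Kähler minimal model program. They too construct a limit metric.

### What is new

The proof below removes three parts of the argument in [CWW].

1. **The limit metric.** Păun's induction produces sections of $qB+A$, with $A$ ample. The usual proof builds a metric on $B$ from them by a regularized upper limit ([CWW, Lemma 4.3]). We divide them by a fixed section $a$ of $A$. This gives extensions $U_q$ of $\sigma$, possibly with poles, for which $\int|U_q|^2|a|^{2/q}$ is bounded. A limit of the $U_q$ is square integrable, so it has no poles. I have not seen this ending elsewhere.

2. **The multiplication theorem.** We generate the partial products $\mathcal I_1\cdots\mathcal I_r$ instead of the individual ideals. Global generation then replaces the four conditions on $A$ in [CWW]. The surjectivity theorem of their Appendix 2 is not needed, nor is the vanishing theorem that starts their induction, nor the division of that induction into two cases.

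3. **The simultaneous regularization.** Appendix 1 of [CWW] smooths two metrics by a common convolution, constructed from a local biholomorphism to $\mathbb C^n$. We rewrite the hypotheses as one inequality between two psh functions, which can be smoothed independently.

The same proof also extends sections of a larger ideal (Section 5).

The induction itself is Păun's, and telescoping its estimates is standard. The derivation of the smooth $L^2$ extension theorem from Hörmander's estimate adapts an argument of B.-Y. Chen [Ch], which rests on an idea of Berndtsson and Charpentier [BC].

## 2. Tools

For a form $v=v_0\,dz_1\wedge\dots\wedge dz_n$ on an $n$-dimensional complex manifold, $\langle v\rangle^2$ denotes $|v_0|^2$ times Lebesgue measure. This is independent of the coordinates. We quote two classical results.

**(H) Hörmander's estimate** ([H]; [D, Théorème 4.1]). Let $\Phi$ be a smooth strictly psh function on a Stein manifold $\Omega$. Let $v\in L^2(\Omega,e^{-\Phi})$ be a smooth $(n,0)$-form orthogonal to the holomorphic forms in that space. Suppose that $\bar\partial v=\bar\alpha\wedge g$ and $i\partial\bar\partial\Phi\ge b\,i\alpha\wedge\bar\alpha$, with $\alpha$ a $(1,0)$-form, $g$ an $(n,0)$-form and $b>0$ a function, all smooth. Then
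$$\int_\Omega\langle v\rangle^2e^{-\Phi}\le\int_\Omega b^{-1}\langle g\rangle^2e^{-\Phi}.$$
This is the usual bound for the minimal solution of a $\bar\partial$-equation, since $|\bar\alpha|^2_{i\partial\bar\partial\Phi}\le 1/b$.

**(S) Smoothing** ([FN, Theorem 5.5]). Every psh function on a Stein manifold is a decreasing limit of smooth strictly psh functions.

We also use four textbook facts: the coherence of multiplier ideals, Serre's global generation theorem, Cartan's Theorem B, and the extension of $L^2$ holomorphic functions across hypersurfaces.

Fix smooth volume forms on $X$ and $D$. Functions are integrated against these.

**Lemma 2.** *Let $Y\subset X$ be the increasing union of open sets $\Omega_\nu$. Let $W_\nu$ be locally integrable functions on $Y$ decreasing to $W$. Let $F_\nu$ be holomorphic sections over $\Omega_\nu$ of a line bundle with a smooth metric, and suppose $\int_{\Omega_\nu}|F_\nu|^2e^{-W_\nu}\le N$. Then a subsequence converges locally uniformly to a holomorphic section $F$ on $Y$, and $\int_Y|F|^2e^{-W}\le N$.*

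*Proof.* Regard $F_\nu$ locally as a function, and take averages over a small coordinate ball centred at $x$. The submean inequality and Jensen's inequality give
$$\log|F_\nu(x)|^2\le\operatorname{avg}\log|F_\nu|^2\le\log\operatorname{avg}\big(|F_\nu|^2e^{-W_1}\big)+\operatorname{avg}W_1 .$$
Since $e^{-W_1}\le e^{-W_\nu}$, the sequence is locally bounded. Apply Montel's theorem and Fatou's lemma. ∎

Fix smooth metrics on $K_X$, $\mathcal O(D)$ and the $L_j$. Tensor products carry the induced metrics, and all smooth metrics are written $|\cdot|$. For a finite tuple $V=(V^i)$ of sections, put $|V|^2=\sum|V^i|^2$. After multiplying the singular metrics by constants, we may assume
$$h_j=|\cdot|^2e^{-\varphi_j}\ \text{ with }\ \varphi_j\le0,\qquad |s_D|_{h_D}\le1\ \text{ a.e.}$$
An integrand of the form $|f|^2e^{-\phi}$ is taken to be $0$ wherever $f=0$.

Let $Y\subset X$ be the complement of an ample divisor, with $\mathcal O(D)$ trivial on $Y$. Let $G$ be a line bundle on $X$ with a smooth metric, also trivial on $Y$. Call a function $\phi$ on $Y$ *admissible for $G$* if the metric $h=|\cdot|^2e^{-\phi}$ on $G|_Y$ is semipositive and satisfies $\mu\,i\Theta_h\ge i\Theta_{h_D}$.

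**Proposition 3.** *There is a constant $C$, independent of $G$ and $\phi$, with the following property. If $\phi$ is admissible for $G$ and $f\in H^0(D\cap Y,K_X+D+G)$, then $f$ has an extension $F\in H^0(Y,K_X+D+G)$ with*
$$\int_Y|F|^2e^{-\phi}\le C\int_{D\cap Y}|f|^2e^{-\phi},$$
*provided the right side is finite.*

We prove this in Section 4. Applied entry by entry, it holds for tuples with the same constant.

## 3. Proof of Theorem 1

Assume $\sigma\ne0$. Put $P_j=K_X+D+L_j$, with the index read modulo $m$. Put $\mathcal J_0=\mathcal O_D$ and $\mathcal J_r=\mathcal I_1\cdots\mathcal I_r$. For a line bundle $A$, write
$$E_k=A+P_1+\dots+P_k,\qquad\text{so that}\quad E_{k+m}=E_k+B.$$

By Serre's theorem, choose $A$ very ample such that, for $1\le r<m$, the sheaf $E_r|_D\otimes\mathcal J_r$ is generated by a finite tuple $g_r$ of global sections. Let $V_0$ be a basis of $H^0(X,A)$, and give $A$ the smooth metric for which $|V_0|=1$. Set
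$$g_0=V_0|_D,\qquad g_m=\sigma g_0 .$$

Write each of $K_X$, $\mathcal O(D)$, $L_1,\dots,L_m$ as a difference of very ample bundles. For each of these very ample bundles, and for $A$, choose a section that vanishes identically on no component of $D$. Let $Y$ be the complement of all their zeros. Then all our bundles are trivial on $Y$, and $D\cap Y$ is dense and of full measure in $D$. Let $a$ be the chosen section of $A$, scaled so that $|a|\le1$.

### Step 1. Integrability on $D$

Let $1\le r\le m$. Since $\mathcal J_r=\mathcal J_{r-1}\mathcal I_r$, each entry of $g_r$ is locally a combination of the entries of $g_{r-1}$ with coefficients in $\mathcal I_r$. By Cauchy–Schwarz, the function
$$\rho_r=\frac{|g_r|^2}{|g_{r-1}|^2}\,e^{-\varphi_r}$$
is therefore integrable on $D$. Put $M=\max_r\int_D\rho_r$ and $\bar\varphi=\frac1m\sum_j\varphi_j$.

On a component of $D$ where $\sigma\not\equiv0$, no $g_r$ vanishes identically, and $\rho_1\cdots\rho_m=|\sigma|^2e^{-m\bar\varphi}$ almost everywhere. The arithmetic–geometric mean inequality gives
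$$\int_D|\sigma|^{2/m}e^{-\bar\varphi}\le M.\tag{1}$$

### Step 2. The induction

For $q\ge0$ and $0\le r\le m$, put $v_{qm+r}=\sigma^qg_r$. This is consistent because $g_m=\sigma g_0$. Each $v_k$ is a nonzero tuple of sections of $E_k|_D$, and $V_0$ extends $v_0$. We construct extensions $V_k$ of $v_k$ to $X$ with
$$\int_X\frac{|V_k|^2}{|V_{k-1}|^2}\le CM\qquad(k\ge1).\tag{2}$$

Given $V_{k-1}$, write $k=qm+r$ with $1\le r\le m$. The function $\phi=\log|V_{k-1}|^2+\varphi_r$ is admissible for $E_{k-1}+L_r$, and $|v_k|^2e^{-\phi}\le\rho_r$ on $D$. Proposition 3 gives an extension $V_k$ on $Y$, which satisfies (2) because $\varphi_r\le0$.

Since $|V_{k-1}|$ is bounded, $V_k$ is square integrable, so it extends holomorphically to $X$. By continuity it equals $v_k$ on all of $D$.

### Step 3. A uniform bound

Since $|V_0|=1$, the function $|V_k|^{2/k}$ is the geometric mean of the first $k$ integrands in (2). Hence $\int_X|V_k|^{2/k}\le CM$.

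In local frames $e_A,e_B$, write $V_{qm}=\mathbf f\,e_Ae_B^{\,q}$ with $\mathbf f$ a tuple of holomorphic functions. Then
$$|V_{qm}|^{2/(qm)}=|\mathbf f|^{2/(qm)}\,|e_A|^{2/(qm)}\,|e_B|^{2/m}.$$
The first factor is psh. The other two lie locally between positive constants independent of $q$. The submean inequality and the compactness of $X$ therefore give a constant $R$ such that
$$|V_{qm}|^{2/(qm)}\le R\quad\text{on }X,\ \text{ for all }q\ge1.\tag{3}$$

### Step 4. Division by $a$

The tuple $V_{qm}/a$ consists of holomorphic sections of $qB$ on $Y$. It defines a metric on $qB|_Y$ with curvature current $T_q\ge0$. Put
$$G=B-(K_X+D)=\tfrac{m-1}{m}B+\tfrac1m\sum_jL_j,\qquad \phi_q=\frac{m-1}{qm}\log\Big|\frac{V_{qm}}a\Big|^2+\bar\varphi .$$
The metric $|\cdot|^2e^{-\phi_q}$ on $G|_Y$ has curvature $\frac{m-1}{qm}T_q+\frac1m\sum_j i\Theta_{h_j}$. Thus $\phi_q$ is admissible for $G$.

On $D\cap Y$ we have $|V_{qm}/a|\ge|\sigma|^q$, so $|\sigma|^2e^{-\phi_q}\le|\sigma|^{2/m}e^{-\bar\varphi}$. On $Y$, the bounds (3), $|a|\le1$ and $\bar\varphi\le0$ give $e^{-\phi_q}\ge R^{1-m}|a|^{2/q}$. By (1) and Proposition 3, there are sections $U_q\in H^0(Y,B)$ with
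$$U_q=\sigma\ \text{ on }D\cap Y,\qquad\int_Y|U_q|^2\,|a|^{2/q}\le CMR^{m-1}.$$

As $q\to\infty$, the functions $|a|^{2/q}$ increase to $1$ on $Y$. By Lemma 2, a subsequence of $(U_q)$ converges to a section $U$ with $\int_Y|U|^2<\infty$ and $U=\sigma$ on $D\cap Y$. So $U$ extends holomorphically to $X$, and $U|_D=\sigma$. ∎

## 4. Proof of Proposition 3

Trivialize $\mathcal O(D)$ and $G$ on the Stein manifold $Y$, and let $n=\dim Y$. Then $s_D$ becomes a function $s$, and $f$ becomes a holomorphic $(n-1)$-form on $Z=D\cap Y$. We may assume $f\ne0$. The metrics $h_D$ and $|\cdot|^2e^{-\phi}$ become $e^{-\tau}$ and $e^{-\varphi}$.

By admissibility, $\varphi$ is psh, and $\mu\varphi-\tau$ agrees almost everywhere with a psh function $\psi$. The bound $|s_D|_{h_D}\le1$ reads
$$\psi+\log|s|^2\le\mu\varphi.\tag{4}$$
This holds everywhere, because both sides are psh. Using only (4), we shall find a holomorphic $n$-form $F$ on $Y$, equal to $f\wedge ds$ along $Z$, with
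$$\int_Y\langle F\rangle^2e^{\psi-(1+\mu)\varphi}\le\pi(2\mu+8)\int_Z\langle f\rangle^2e^{-\varphi}.\tag{5}$$

This implies the proposition. Indeed, up to fixed smooth volume forms on $X$ and $D$, the two integrands are $|F|^2e^{-\phi}\cdot(h_D/|\cdot|^2)$ and $|f|^2e^{-\phi}$. The ratio $h_D/|\cdot|^2$ has a positive lower bound, since $h_D$ is almost semipositive and $X$ is compact.

### Reduction to smooth weights

Exhaust $Y$ by Stein open sets $\Omega_\nu\Subset Y$. By (S), choose smooth strictly psh functions $\varphi_\nu\searrow\varphi$ and $\psi_l\searrow\psi$. Adding $1/\nu$, we may assume $\varphi_\nu>\varphi$.

Fix $\nu$. The open sets $\{|s|^2e^{\psi_l}<e^{\mu\varphi_\nu}\}$ increase with $l$, and they cover $Y$ by (4). So for some $l$, the pair $(\varphi_\nu,\psi_l)$ satisfies (4) on $\overline\Omega_\nu$.

Suppose that for this pair we have an extension $F_\nu$ on $\Omega_\nu$ satisfying (5), with $\Omega_\nu$ in place of $Y$. Since $\psi_l\ge\psi$ and $\varphi_\nu\ge\varphi$, Lemma 2 with $W_\nu=(1+\mu)\varphi_\nu-\psi$ then gives the required $F$.

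We may therefore assume that $\varphi$ and $\psi$ are smooth and strictly psh on $Y$, and work on a Stein open set $\Omega\Subset Y$ on which (4) holds.

### The weight

Put $\tau=\mu\varphi-\psi$, $w=|s|^2e^{-\tau}$ and $\alpha=e^{-\tau/2}(ds-s\,\partial\tau)$. Then $w\le1$ on $\Omega$, and
$$\bar\partial w=se^{-\tau/2}\bar\alpha,\qquad i\partial\bar\partial w=i\alpha\wedge\bar\alpha-w\,i\partial\bar\partial\tau,\qquad i\partial\bar\partial\tau\le\mu\,i\partial\bar\partial\varphi .$$
For $0<\varepsilon<1$, define
$$\eta=2\mu+2-w-\log(w+\varepsilon),\qquad p=1+\frac1{w+\varepsilon},\qquad\kappa=\frac{\varepsilon}{(w+\varepsilon)^2},\qquad\lambda=wp^2 .$$
Then $d\eta=-p\,dw$ and $d(wp)=(1+\kappa)\,dw$. Since $0\le w\le1$, we have
$$\eta>2\mu,\qquad 0\le wp\le2,\qquad w(\eta+\lambda)\le2\mu+7.\tag{6}$$
The function $\Phi=\varphi-\log\eta$ therefore satisfies
$$\begin{aligned}\eta\,i\partial\bar\partial\Phi&=\eta\,i\partial\bar\partial\varphi-wp\,i\partial\bar\partial\tau+(1+\kappa+\lambda/\eta)\,i\alpha\wedge\bar\alpha\\&\ge(\eta-2\mu)\,i\partial\bar\partial\varphi+(1+\kappa+\lambda/\eta)\,i\alpha\wedge\bar\alpha.\end{aligned}\tag{7}$$
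In particular, $\Phi$ is strictly psh.

### The extension

By Cartan's Theorem B, there is a holomorphic $n$-form $F_0$ on $Y$ equal to $f\wedge ds$ along $Z$. The smooth form $u_0=\bar se^{-\tau}F_0/(w+\varepsilon)$ satisfies
$$su_0=\frac{w}{w+\varepsilon}F_0,\qquad\bar\partial u_0=\kappa e^{-\tau/2}\,\bar\alpha\wedge F_0 .$$
Let $u$ be the component of $u_0$ orthogonal to the holomorphic forms in $L^2(\Omega,e^{-\varphi})$. Then $u_0-u$ is holomorphic. Hence
$$F=F_0-s(u_0-u)=\sqrt{\varepsilon\kappa}\,F_0+su\tag{8}$$
is holomorphic on $\Omega$ and equals $f\wedge ds$ along $Z\cap\Omega$.

### The estimate

We have $e^{-\Phi}=\eta e^{-\varphi}$, and $\eta$ lies between two positive constants for fixed $\varepsilon$. So $u/\eta$ is orthogonal to the holomorphic forms in $L^2(\Omega,e^{-\Phi})$. Moreover,
$$\bar\partial(u/\eta)=\bar\alpha\wedge\eta^{-1}e^{-\tau/2}\big(\kappa F_0+psu/\eta\big).$$
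By (7), we may apply (H) with $b=(1+\kappa+\lambda/\eta)/\eta$. Together with the inequality $\frac{|x+y|^2}{c+d}\le\frac{|x|^2}c+\frac{|y|^2}d$ for $c,d>0$, this gives
$$\int_\Omega\frac{\langle u\rangle^2}{\eta}e^{-\varphi}\le\int_\Omega\frac{\langle\kappa F_0+psu/\eta\rangle^2}{\kappa+(1+\lambda/\eta)}\,e^{-\tau-\varphi}\le I_\varepsilon+\int_\Omega\Big(\frac1\eta-\frac1{\eta+\lambda}\Big)\langle u\rangle^2e^{-\varphi},$$
where $I_\varepsilon=\int_\Omega\kappa\,\langle F_0\rangle^2e^{-\tau-\varphi}$.

All these integrals are finite, so $\int_\Omega(\eta+\lambda)^{-1}\langle u\rangle^2e^{-\varphi}\le I_\varepsilon$. By (6), it follows that $\int_\Omega\langle su\rangle^2e^{-\tau-\varphi}\le(2\mu+7)I_\varepsilon$. Then (8) and the triangle inequality give
$$\int_\Omega\langle F\rangle^2e^{-\tau-\varphi}\le\big(\sqrt\varepsilon+\sqrt{2\mu+7}\,\big)^2I_\varepsilon.\tag{9}$$

It remains to bound $I_\varepsilon$. Away from $Z$ we have $\kappa=O(\varepsilon)$. Near $Z$, use $s$ as the last coordinate and substitute $s=\sqrt\varepsilon\,\zeta$. Writing $d^2s$ and $d^2\zeta$ for area measure, we have
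$$\kappa e^{-\tau}\,d^2s=\frac{e^{-\tau}\,d^2\zeta}{(1+|\zeta|^2e^{-\tau})^2}.$$
For constant $\tau$, this measure has total mass $\pi$. A partition of unity near $\overline\Omega$ and dominated convergence therefore give
$$\limsup_{\varepsilon\to0}I_\varepsilon\le\pi\int_Z\langle f\rangle^2e^{-\varphi}.$$
For small $\varepsilon$, inequality (9) now yields (5) on $\Omega$. ∎

## 5. A larger ideal

Assume that no $h_j$ is identically infinite on a component of $D$. Define ideals on $D$ by
$$\mathcal K_0=\mathcal O_D,\qquad\mathcal K_r=\mathcal I\Big(\varphi_r|_D+\log\sum_i|\gamma_i|^2\Big),$$
where the $\gamma_i$ are local generators of $\mathcal K_{r-1}$. These are multiplier ideals, so they are coherent, integrally closed and nonzero on every component. Since $\mathcal K_r\supset\mathcal K_{r-1}\mathcal I_r$, the ideal $\mathcal K_m$ contains the integral closure of $\mathcal I_1\cdots\mathcal I_m$.

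**Theorem 4.** *Theorem 1 holds with $\mathcal K_m$ in place of $\mathcal I_1\cdots\mathcal I_m$.*

*Proof.* Replace $\mathcal J_r$ by $\mathcal K_r$ in Section 3. The functions $\rho_r$ are then integrable by definition, and the rest of the proof is unchanged. ∎

The ideal $\mathcal K_m$ can be strictly larger than that integral closure. For example, near $0\in\mathbb C^2$ take $\varphi_1=2\log|z|^2$ and $\varphi_2=0$. Then $\mathcal I_1\mathcal I_2$ is the maximal ideal, while $\mathcal K_2=\mathcal I(\log|z|^2)=\mathcal O$.
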